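\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\mrk}{\operatorname{mrk}}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\Oc{\mathbb{O}}
\renewcommand{\L}{\mathbb{L}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calZ{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

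\title{The optimal minimal rank bound\\ for non-reflexive operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Meshulam and \v Semrl states that an $n$-dimensional space of linear operators that is not algebraically reflexive
contains a non-zero operator of rank at most $2n-2$. In characteristic not $2$, the classification of LDB division algebras lowers this bound to $2n-3$,
apart from four values of $n$.

We prove that, over a field of characteristic not $2$ with more than $n$ elements, the bound can be replaced with $16n/9$.
We classify the spaces that attain it: they come from octonion division algebras over finite extensions of the ground field.
For $n \geq 207$ we obtain the exact optimal bound, which is $16\lfloor n/9\rfloor$ and is attained over the rationals.
In characteristic $2$, we give a bound in terms of the degree of imperfection of the field.
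The main tool is a form of Hurwitz's theorem for vector-valued quadratic maps.
\end{abstract}

\section{Introduction}

In all that follows, $\K$ is a field and $U$, $V$ are vector spaces over $\K$, of arbitrary dimension unless stated otherwise.

\subsection{The main problem}

A linear subspace $\calS$ of $\calL(U,V)$ is \textbf{(algebraically) reflexive} if the only operators $g \in \calL(U,V)$ such that
$gx \in \calS x$ for all $x \in U$ are the elements of $\calS$. Its \textbf{minimal rank} $\mrk \calS$ is the least rank of a non-zero operator in $\calS$.
It is \textbf{locally linearly dependent} (LLD) if each vector of $U$ lies in the kernel of some non-zero operator of $\calS$.

Larson \cite{Larson} discovered that a non-reflexive space $\calS$ of finite dimension $n$ has finite minimal rank.
The minimal rank problem asks for the best upper bound for $\mrk \calS$ in terms of $n$. Ding \cite{Ding} obtained the bound $n^2$.
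The bound $2n-2$ is due to Li and Pan \cite{LiPan} for the complex field, to Meshulam and \v Semrl \cite{MSLAA} for large fields,
and to de Seguins Pazzis \cite{LLD1,finite} for all fields. Over algebraically closed fields, Meshulam and \v Semrl proved that
$\mrk \calS \leq n$ \cite{MSPAMS}. They conjectured that this holds over all large enough fields.

That conjecture was disproved in \cite{LLD1}, where the following structure was introduced.
An \textbf{LDB division algebra} over a field $\L$ is a non-zero finite-dimensional $\L$-vector space $\A$ with two bilinear laws
$\star$ and $\bullet$, both without zero divisors, such that $a \star (a \bullet y)=N(a)\,y$ for some quadratic form $N$, which is then anisotropic.
Its \textbf{twisted operator space} $\calT_\A$ consists of the endomorphisms
$$\Gamma(a,\lambda,\mu) : (y,z) \in \A^2 \longmapsto (a \star z+\lambda y\,,\, a \bullet y+\mu z), \qquad (a,\lambda,\mu) \in \A \times \L^2.$$
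The space $\calT_\A$ is LLD, and $\Gamma(a,\lambda,\mu)$ is singular exactly when $N(a)=\lambda\mu$ \cite[Propositions 5.4 and 5.5]{LLD1}.
An octonion division algebra $\Oc$ is an example, with $a \star z=az$ and $a \bullet y=\overline{a}y$.

For $\# \K>n \geq 3$, the non-reflexive spaces with minimal rank $2n-2$ are essentially hyperplanes of twisted operator spaces \cite[Theorem 6.1]{LLD1}.
De Seguins Pazzis then classified LDB division algebras \cite{LDB}: in characteristic not $2$, they are isotopes of Hurwitz division algebras,
and so have dimension $1$, $2$, $4$ or $8$. It follows that, in characteristic not $2$,
$$\mrk \calS \leq 2n-3 \quad \text{if $\# \K>n$ and $n \not\in \{2,3,5,9\}$}$$
(see \cite[Theorem 1.1]{finite}). To our knowledge, this is the best bound in the literature.
In particular, it was not known whether the coefficient $2$ could be lowered.

\subsection{The main results}

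We show that the correct coefficient is $16/9$. This is the ratio of minimal rank to dimension for a hyperplane of $\calT_\Oc$ that contains no non-zero singular operator.

\begin{theo}\label{maintheo}
Let $\calS$ be a non-reflexive operator space of dimension $n$ over a field $\K$ of characteristic not $2$, with $\# \K>n$. Then,
$$\mrk \calS \leq \frac{16\,n}{9}\cdot$$
\end{theo}

A closer analysis solves the minimal rank problem exactly in large dimensions.

\begin{theo}[Exact bound]\label{exacttheo}
\begin{enumerate}[(a)]
\item With the assumptions of Theorem \ref{maintheo}, suppose that $\mrk \calS>12n/7$.
Then, $\K$ has a field extension of some degree $k$ such that $9k \leq n$ and $\mrk \calS \leq 16k$.
\item With the assumptions of Theorem \ref{maintheo}, if $n \geq 207$ then
$$\mrk \calS \leq 16 \left\lfloor \frac{n}{9} \right\rfloor.$$
\item Let $\K=\Q$, or let $\K=\F(t_1,t_2,t_3,t_4)$ for a field $\F$ of characteristic not $2$.
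For every $n \geq 9$, there is a non-reflexive operator space over $\K$ with dimension $n$ and minimal rank $16\lfloor n/9\rfloor$.
\end{enumerate}
\end{theo}

Next, we describe the extremal spaces. The space $\calS \subset \calL(U,V)$ is called \textbf{reduced} if the kernels of its elements have zero intersection
and their ranges span $V$. Factoring out the common kernel and shrinking $V$ changes neither ranks nor reflexivity.
Two operator spaces are \textbf{equivalent} if they correspond under some isomorphisms of their source spaces and of their target spaces.

\begin{theo}[Structure theorem for extremal spaces]\label{equalitytheo}
Let $\calS$ be a reduced operator space of dimension $n \geq 1$ over a field $\K$ of characteristic not $2$, with $\# \K>n$.
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\calS$ is non-reflexive and $\mrk \calS=16n/9$.
\item One has $n=9k$ for some integer $k$, and there is an octonion division algebra $\Oc$ over a degree $k$ extension of $\K$
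such that $\calS$ is equivalent, over $\K$, to a $\K$-linear subspace of $\calT_\Oc$ whose non-zero elements are all invertible.
\end{enumerate}
\end{theo}

Theorem \ref{maintheo} fails in characteristic $2$, but only over fields that are far from perfect. We write $\K^{(2)}$ for the subfield of squares of $\K$.

\begin{theo}\label{char2theo}
Let $\K$ be a field of characteristic $2$ such that $\kappa:=\max\bigl(8,[\K:\K^{(2)}]\bigr)$ is finite.
Every non-reflexive operator space $\calS$ of dimension $n<\#\K$ satisfies
$$\mrk \calS \leq \frac{2\kappa}{\kappa+1}\,n.$$
Equality occurs over $\K=\F_2(t_1,\dots,t_s)$ for every $s \geq 3$, in which case $\kappa=2^s$.
\end{theo}

Two cases are not settled here: fields with at most $n$ elements, and the exact bound when $n<207$ is not a multiple of $9$.

\subsection{Some consequences}

Read as a criterion for reflexivity, Theorems \ref{maintheo} and \ref{char2theo} give:

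\begin{cor}
Let $\K$ be an infinite field that is perfect or has characteristic not $2$.
An $n$-dimensional operator space over $\K$ is reflexive if all its non-zero elements have rank greater than $16n/9$.
Over $\Q$, no smaller constant has this property, even for large $n$.
\end{cor}

The finite extensions of $\R$ have degree at most $2$. Hence, Theorem \ref{exacttheo}(a) gives:

\begin{cor}
A non-reflexive real operator space of dimension $n \geq 19$ has minimal rank at most $12n/7$.
\end{cor}

Our proofs of the upper bounds only use the fact that $\calS$ is a non-zero hyperplane of an LLD space.
So the bounds also apply to the minimal rank problem for such hyperplanes, which is problem (2) in the introduction of \cite{LLD1}.

\subsection{Proof strategy}

In an LDB division algebra, the products $(a \star -)(a \bullet -)$ span a line. We allow them to span a space of any dimension $e$,
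and we allow the two factors to lose some rank.

\begin{Def}
Let $d \geq 1$, $e \geq 0$ and $\delta \geq 0$ be integers. An \textbf{LDB system of type $(d,e,\delta)$} consists of finite-dimensional vector spaces
$T,W,X,Y$ with $\dim T=\dim W=d$, of linear maps
$$a \in T \mapsto B_a \in \calL(X,W) \quad \text{and} \quad a \in T \mapsto C_a \in \calL(W,Y),$$
and of a vector $x_0 \in X$, such that:
\begin{enumerate}[(i)]
\item $\rk B_a \geq d-\delta$ and $\rk C_a \geq d-\delta$ for all $a \in T \setminus \{0\}$;
\item the operators $q(a):=C_aB_a$ span an $e$-dimensional subspace $\calN$ of $\calL(X,Y)$;
\item the map $a \mapsto B_ax_0$ is a bijection from $T$ to $W$, and the map $\nu \mapsto \nu x_0$ is injective on $\calN$.
\end{enumerate}
We set $q(a,b):=C_aB_b+C_bB_a$, which belongs to $\calN$.
\end{Def}

In Section \ref{reductionsection}, we attach to a non-reflexive space of large minimal rank an LDB system such that $d+e \leq n$ and $\mrk \calS=2d-\delta$.
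Theorems \ref{maintheo} and \ref{char2theo} then follow from the next result, which is proved in Section \ref{dimensionsection}.

\begin{theo}[Hurwitz theorem for LDB systems]\label{hurwitztheo}
Consider an LDB system of type $(d,e,\delta)$ over an arbitrary field $\K$.
If $\K$ has characteristic not $2$, then
$$d \leq 8e+2\delta.$$
If $\K$ has characteristic $2$, then $d \leq 8e+2\delta$ or $d \leq e\,[\K:\K^{(2)}]$.
\end{theo}

An LDB division algebra of dimension $d$ is an LDB system of type $(d,1,0)$, so this contains the bound $d \leq 8$ of \cite{LDB}.
The proof in \cite{LDB} uses the Clifford algebra of a scalar quadratic form, and no such form is available when $e>1$.
Instead, we treat an orthogonality relation as a set of $e$ linear conditions. If $d>8e+2\delta$, then four such relations leave more than half of the dimension free,
and this forces certain operators to commute.
In Section \ref{nearsection}, we show that $d=8e$ as soon as $2d>12e+7\delta$, by constructing a field extension of degree $e$ that acts on $T$.
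Section \ref{equalitysection} deals with the case of equality, and Section \ref{examplessection} with the examples.

Several ingredients come from earlier work. The computation in Section \ref{reductionsection} is of the kind introduced by Flanders \cite{Flanders} and Atkinson \cite{Atkinson},
and applied to LLD spaces in \cite{LLD1}. The search for a vector orthogonal to a few given ones is modelled on the classical doubling proof of Hurwitz's theorem.
Our use of Clifford algebras follows \cite{LDB}. Landsberg \cite{Landsberg} obtained Clifford modules from second-order data in a related way, for varieties with degenerate secants.

\subsection{Additional notation and basic lemmas}

For endomorphisms $\sigma$ and $\tau$, we write $\sigma\tau$ for their composite and $\{\sigma,\tau\}:=\sigma\tau+\tau\sigma$.
For spaces of endomorphisms $\calF$ and $\calG$, we write $\{\calF,\calG\}$ for the linear span of the operators $\{\sigma,\tau\}$ with $\sigma \in \calF$ and $\tau \in \calG$.

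We use two standard facts about infinite fields.
The \emph{Bre\v sar--\v Semrl theorem} \cite{BS} says that an $n$-dimensional LLD space contains a non-zero operator of rank less than $n$.
\emph{Flanders's lemma} \cite{Flanders} says that if $\varphi$ has the greatest rank in a linear space of matrices, then every matrix of that space maps $\Ker \varphi$ into $\im \varphi$.
We also need a variant of Schur's lemma.

\begin{lemma}\label{schurlemma}
Let $E$ and $F$ be finite-dimensional vector spaces with $2\dim F>\dim E$.
Let $v \mapsto M_v$ and $v \mapsto M'_v$ be linear maps from $F$ to $\calL(E)$ such that $M_v$ and $M'_v$ are invertible for all $v \neq 0$.
Let $P,P' \in \calL(E)$ satisfy $P'M_v=M'_vP$ for all $v \in F$. If $P$ is singular, then $P=P'=0$.
\end{lemma}

\begin{proof}
Take $x \neq 0$ in $\Ker P$. Then $P'$ vanishes on the vectors $M_vx$, so $\rk P' \leq \dim E-\dim F<\dim F$.
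If $\im P$ contained a vector $w \neq 0$, then $\im P'$ would contain all the vectors $M'_vw$, which would give $\rk P' \geq \dim F$.
Hence $P=0$, and then $P'=0$.
\end{proof}

\section{The reduction to LDB systems}\label{reductionsection}

We call $(\calS,g)$ an \textbf{LLD pair} of dimension $n \geq 1$ if $\calS$ is an $n$-dimensional subspace of $\calL(U,V)$, if $g \in \calL(U,V) \setminus \calS$,
and if $\calS \oplus \K g$ is LLD. Every finite-dimensional non-reflexive space is part of an LLD pair.

\subsection{Preliminary reductions}

\begin{lemma}\label{finitelemma}
Let $(\calS,g)$ be an LLD pair of dimension $n$.
\begin{enumerate}[(a)]
\item Let $m \leq \mrk \calS$ be a positive integer. For every finite-dimensional subspace $U_0$ of $U$ that contains a suitable fixed one,
restriction to $U_0$ yields an LLD pair of dimension $n$ with minimal rank at least $m$.
\item If $U$ and $V$ are finite-dimensional and $\# \K>n$, then extension of scalars to $\K(t)$ yields an LLD pair with the same minimal rank.
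\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $\{h \in \calS : \rk h_{|U_0}<m\}$ are Zariski-closed in $\calS$, they decrease as $U_0$ grows, and their intersection is $\{0\}$.
The Zariski topology is Noetherian, so one of them equals $\{0\}$. We then enlarge $U_0$ so that restriction is injective on $\calS \oplus \K g$.

(b) The minors of order $n+1$ of the map $h \in \calS \oplus \K g \mapsto hx$ are homogeneous polynomials of degree $n+1$ in $x$ that vanish on $U$.
As $\# \K \geq n+1$, they are zero, so the extended space is LLD.
A non-zero element of $\calS \otimes \K(t)$ can be scaled to be polynomial in $t$ and non-zero at $t=0$. Its rank is at least the rank of its value at $0$.
\end{proof}

Hence, to prove our upper bounds, we may assume that $U$ and $V$ are finite-dimensional and that $\K$ is infinite.
We only pass to $\K(t)$ when $\K$ is finite. In characteristic $2$, this changes $[\K:\K^{(2)}]$ from $1$ to $2$, so it does not change $\kappa$.

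\subsection{The system attached to a generic vector}\label{genericsection}

Assume that $\K$ is infinite, that $U$ and $V$ are finite-dimensional, and that $(\calS,g)$ is an LLD pair of dimension $n$ with $\mrk \calS \geq n$.

Let $\Omega$ be the set of all $x \in U$ such that $h \mapsto hx$ is injective on $\calS$.
It is Zariski-open, and it is non-empty by the Bre\v sar--\v Semrl theorem.
For $x \in \Omega$, there is a unique $f_x \in g+\calS$ such that $f_xx=0$. By Cramer's rule, $x \mapsto f_x$ is a regular map on $\Omega$.
Let $d$ be the greatest rank of the operators $f_x$, and let $\Omega_0$ be the non-empty open subset of $\Omega$ on which it is attained. Since $g \not\in \calS$, we have $d \geq 1$.

Fix $x \in \Omega_0$, and set
$$f:=f_x, \quad X:=\Ker f, \quad W:=\im f, \quad Y:=V/W.$$
Choose a complement of $X$ in $U$ and identify it with $W$ through $f$. Choose a complement of $W$ in $V$ and identify it with $Y$.
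Operators from $U=W \oplus X$ to $V=W \oplus Y$ are then written in block form:
$$h=\begin{bmatrix} A_h & B_h \\ C_h & D_h \end{bmatrix}, \qquad f=\begin{bmatrix} \id_W & 0 \\ 0 & 0 \end{bmatrix}.$$
Finally, set
$$T_x:=\{h \in \calS : D_h=0\}=\{h \in \calS : h(\Ker f) \subset \im f\}.$$

\begin{prop}\label{reductionprop}
The maps $a \in T_x \mapsto B_a$ and $a \in T_x \mapsto C_a$, with $x_0:=x$, form an LDB system of some type $(d,e,\delta)$ such that
$$\mrk \calS=2d-\delta \quad \text{and} \quad d+e \leq n.$$
Moreover, $\calN$ is included in $D(\calS):=\{D_h \mid h \in \calS\}$, which has dimension $n-d$.
\end{prop}

\begin{proof}
Let $y \in U$. The operator $f(t):=f_{x+ty}$ is a rational function of $t$ that is regular at $0$. Expand it as
$$f(t)=f+t\,a+t^2h+\cdots, \qquad \text{with $a,h \in \calS$.}$$
The coefficient of $t$ in the identity $f(t)(x+ty)=0$ gives
\begin{equation}\label{firstorder}
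ax=-fy.
\end{equation}
As $\K$ is infinite, $f(t)$ has rank at most $d$ over $\K(t)$. Its block $A_{f(t)}$ is invertible, with value $\id_W$ at $t=0$. Therefore,
$$D_{f(t)}=C_{f(t)}\,A_{f(t)}^{-1}\,B_{f(t)}.$$
The coefficients of $t$ and $t^2$ give $D_a=0$ and $D_h=C_aB_a$.

The map $a \mapsto ax=B_ax$ from $T_x$ to $W$ is injective because $x \in \Omega$, and it is surjective by \eqref{firstorder}.
So $\dim T_x=d$, and every element of $T_x$ is obtained as above from some $y$.
It follows that $\calN \subset D(\calS)$ and that $\dim D(\calS)=n-d$.

Let $h \in \calS$ satisfy $D_hx=0$. Then $hx \in W=T_x\,x$, whence $h \in T_x$ and $D_h=0$. This proves condition (iii).

Finally, let $a \in T_x \setminus \{0\}$. Since $D_a=0$, we have $\rk a \leq d+\rk B_a$ and $\rk a \leq d+\rk C_a$.
Hence $\delta:=2d-\mrk \calS$ is non-negative and condition (i) holds.
\end{proof}

\section{The dimension of an LDB system}\label{dimensionsection}

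In this section the field is arbitrary, and we fix an LDB system of type $(d,e,\delta)$.

\subsection{A normal form}\label{normalsection}

For $x \in X$, let $\widehat{x} : T \rightarrow W$ be the map $a \mapsto B_ax$.

\begin{lemma}\label{dichotomylemma}
If $d>3e+2\delta$, then for each $x \in X$ the map $\widehat{x}$ is zero or bijective.
\end{lemma}

\begin{proof}
Assume that $\widehat{x}$ is neither. For all $a \in \Ker \widehat{x}$ and $b \in T$, we have
\begin{equation}\label{kernelidentity}
C_aB_bx=q(a,b)\,x \in \calN x.
\end{equation}
Fix $a \neq 0$ in $\Ker \widehat{x}$. Since $\dim \Ker C_a \leq \delta$, we deduce from \eqref{kernelidentity} that $\rk \widehat{x} \leq e+\delta$.

Now fix $w \neq 0$ in $\im \widehat{x}$. By \eqref{kernelidentity}, the map $c \mapsto C_cw$ sends $\Ker \widehat{x}$ into $\calN x$, so its rank is at most $e+\rk \widehat{x} \leq 2e+\delta$.
On the other hand, $w=B_{b}x_0$ for some $b \neq 0$, and then
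$$C_cw=q(c,b)\,x_0-C_bB_cx_0.$$
As $c \mapsto C_bB_cx_0$ has rank at least $d-\delta$, the map $c \mapsto C_cw$ has rank at least $d-\delta-e$. Thus $d \leq 3e+2\delta$, a contradiction.
\end{proof}

Assume that $d>3e+2\delta$. For $x \in X$, set $\sigma_x:=\widehat{x_0}^{\,-1}\,\widehat{x} \in \calL(T)$, and let $\Sigma$ be the space of these operators.
Define a bilinear map $\omega : T \times T \rightarrow Y$ by $\omega(a,b):=C_aB_bx_0$, so that $\omega(a,\sigma_xb)=C_aB_bx$.
If $\sigma_x=0$, then all the operators $B_a$ annihilate $x$, and hence so do the elements of $\calN$.
We can therefore set $\nu \cdot \sigma_x:=\nu x$ for $\nu \in \calN$. With this notation:
\begin{itemize}
\item[(P1)] $\Sigma$ contains $\id$, it has dimension at least $d-\delta$, and its non-zero elements are invertible.
\item[(P2)] For all $a \neq 0$, the kernel of $\omega(a,-)$ has dimension at most $\delta$.
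\item[(P3)] The map $\nu \mapsto \nu \cdot \id$ is injective on $\calN$.
\item[(P4)] For all $a,b \in T$ and $\sigma \in \Sigma$,
$$\omega(a,\sigma a)=q(a) \cdot \sigma \quad \text{and} \quad \omega(a,\sigma b)+\omega(b,\sigma a)=q(a,b) \cdot \sigma.$$
\end{itemize}
By (P1), evaluation at a non-zero vector of $T$ is injective on $\Sigma$. We use this without further mention.

Given a linear form $\lambda$ on $Y$, set
$$\Sigma_\lambda:=\{\sigma \in \Sigma : \lambda(\calN \cdot \sigma)=0\}, \quad \beta_\lambda(a,b):=\lambda(\omega(a,b)), \quad \pi_\lambda(a,b):=\lambda\bigl(q(a,b) \cdot \id\bigr).$$
The subspace $\Sigma_\lambda$ has codimension at most $e$ in $\Sigma$. By (P4), we have $\pi_\lambda(a,b)=\beta_\lambda(a,b)+\beta_\lambda(b,a)$, and
$\beta_\lambda(a,\sigma b)=-\beta_\lambda(b,\sigma a)$ for all $\sigma \in \Sigma_\lambda$. Therefore,
\begin{equation}\label{polaridentity}
\pi_\lambda(\sigma b,\tau c)=-\beta_\lambda(c,\tau\sigma b)-\beta_\lambda(b,\sigma\tau c) \qquad \text{for all $\sigma,\tau \in \Sigma_\lambda$ and $b,c \in T$.}
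\end{equation}

\subsection{The key lemma}

\begin{lemma}\label{keylemma}
Let $r \geq 1$ and assume that $d>2(r+1)e+2\delta$. Let $\sigma_1,\dots,\sigma_r \in \Sigma$.
Let $\varphi$ be a linear combination of products of these operators, and let $\varphi^*$ be obtained by reversing each product.
If $\varphi$ is singular, then $\varphi=\varphi^*=0$.
\end{lemma}

\begin{proof}
Set $Y_1:=\calN \cdot \id+\sum_{i=1}^r \calN \cdot \sigma_i$, and let $\overline{\omega} : T \times T \rightarrow Y/Y_1$ be the map induced by $\omega$.
By (P4), $\overline{\omega}$ is alternating and
$$\overline{\omega}(a,\sigma_ib)=-\overline{\omega}(b,\sigma_ia)=\overline{\omega}(\sigma_ia,b).$$
Hence $\overline{\omega}(\varphi a,b)=\overline{\omega}(a,\varphi^*b)$. In particular, $\Ker \varphi$ and $\im \varphi^*$ are $\overline{\omega}$-orthogonal, and so are $\Ker \varphi^*$ and $\im \varphi$.

By (P2), the $\overline{\omega}$-orthogonal of a non-zero vector has dimension at most $s:=(r+1)e+\delta$, and $2s<d$.
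Since $\Ker \varphi \neq \{0\}$, we get $\rk \varphi^* \leq s$. So $\varphi^*$ is singular, and in the same way $\rk \varphi \leq s$.
Thus both $\Ker \varphi$ and $\Ker \varphi^*$ have dimension at least $d-s>s$. Neither can be orthogonal to a non-zero vector, so $\varphi^*=0$ and $\varphi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{hurwitztheo}}

Assume that $d>8e+2\delta$. We first show that $q(a,b)=0$ for all $a,b \in T$.

Let $\lambda$ be a linear form on $Y$. Then $\dim \Sigma_\lambda \geq d-\delta-e>d/2$.
Choose a non-zero $\sigma_1 \in \Sigma_\lambda$ and a non-zero vector $u \in T$.
The subspaces $\sigma_1\Sigma_\lambda u$ and $\Sigma_\lambda u$ of $T$ have a non-zero intersection.
So there are non-zero operators $\sigma_2,\sigma_3 \in \Sigma_\lambda$ such that $(\sigma_1\sigma_2-\sigma_3)u=0$.
Lemma \ref{keylemma}, with $r=3$, yields
$$\sigma_1\sigma_2=\sigma_3=\sigma_2\sigma_1.$$
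By \eqref{polaridentity}, for all $b,c \in T$,
$$\pi_\lambda(\sigma_1b,\sigma_2c)=-\beta_\lambda(c,\sigma_3b)-\beta_\lambda(b,\sigma_3c)=0.$$
As $\sigma_1$ and $\sigma_2$ are invertible, $\pi_\lambda=0$. This holds for every $\lambda$, so (P3) gives $q(a,b)=0$ for all $a,b$.

On the other hand, $q(a) \neq 0$ for all $a \neq 0$. Indeed, $C_aB_a=0$ would give $2(d-\delta) \leq d$.
In characteristic not $2$, this contradicts $2q(a)=q(a,a)=0$.
In characteristic $2$, it shows that $q$ is additive and injective. As $q(\alpha a)=\alpha^2q(a)$, it maps a basis of $T$ to a family of $\calN$ that is linearly independent over $\K^{(2)}$.
Hence $d \leq e\,[\K:\K^{(2)}]$. \qed

\subsection{The upper bounds in Theorems \ref{maintheo} and \ref{char2theo}}

We may assume that we are in the situation of Section \ref{genericsection}, as there is nothing to prove if $\mrk \calS<n$.
Take the LDB system given by Proposition \ref{reductionprop}. If $d \leq 8e+2\delta$, then
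\begin{equation}\label{maininequality}
9\,\mrk \calS=16d+2d-9\delta \leq 16(d+e)-5\delta \leq 16n.
\end{equation}
This proves Theorem \ref{maintheo}. In characteristic $2$, we have $\frac{16}{9} \leq \frac{2\kappa}{\kappa+1}$, and the only other possibility is $d \leq \kappa e$. In that case,
$$(\kappa+1)\mrk \calS \leq 2(\kappa+1)d \leq 2\kappa(d+e) \leq 2\kappa n.$$

\section{LDB systems of nearly maximal dimension}\label{nearsection}

In this section, $\K$ is infinite and has characteristic not $2$.

\begin{prop}\label{nearprop}
Consider an LDB system of type $(d,e,\delta)$ with $2d>12e+7\delta$. Then, $d=8e$ and $\K$ has a field extension of degree $e$. Moreover:
\begin{enumerate}[(a)]
\item if $T'$ is a subspace of $T$ with $\dim T'>d/2$, then the operators $q(a,b)$ with $a,b \in T'$ span $\calN$;
\item if $a \in T \setminus \{0\}$, then the map $q(a,-) : T \rightarrow \calN$ is surjective.
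\end{enumerate}
\end{prop}

The assumption and Theorem \ref{hurwitztheo} give $4e>3\delta$. Consequently,
$$d>6e+2\delta, \qquad d>4e+4\delta \qquad \text{and} \qquad d<16e.$$
We use the notation of Section \ref{normalsection}. Fix $u \in T \setminus \{0\}$ and set
$$\calE:=\{\sigma \in \Sigma : q(u,\sigma u)=0\}, \quad \text{so that} \quad \dim \calE \geq d-\delta-e.$$
In the octonion case, $\calE$ is the space of right multiplications by pure octonions. We shall see that it always generates a Clifford module over a field extension of $\K$.

\subsection{Anticommuting operators}

\begin{claim}\label{anticlaim}
For all $\sigma,\tau \in \calE$, one has
\begin{equation}\label{antiidentity}
\omega\bigl(u,\{\sigma,\tau\}u\bigr)=-q(\sigma u,\tau u) \cdot \id.
\end{equation}
If $q(\sigma u,\tau u)=0$, then $\{\sigma,\tau\}=0$.
\end{claim}

\begin{proof}
Set $b:=\sigma u$, $c:=\tau u$ and $p:=\{\sigma,\tau\}u=\sigma c+\tau b$.
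As $q(u,b)=q(u,c)=0$, (P4) gives $\omega(u,\sigma c)=-\omega(c,b)$ and $\omega(u,\tau b)=-\omega(b,c)$. Adding these identities gives \eqref{antiidentity}.

Assume that $q(b,c)=0$. By Lemma \ref{keylemma} with $r=2$, it suffices to prove that $p=0$.
Consider the operators $\rho \in \Sigma$ for which $v:=\rho u$ satisfies
$$q(v,u)=q(v,b)=q(v,c)=q(v,p)=0.$$
They form a space of dimension at least $d-\delta-4e$. For such a $\rho$, three applications of (P4) give
$$\omega(u,\sigma v)=-\omega(v,b)=\omega(b,\rho u)=-\omega(u,\rho b).$$
So $\sigma v+\rho b$ lies in the kernel of $\omega(u,-)$, and the same holds for $\tau v+\rho c$.
By (P2), both vectors vanish when $\rho$ lies in a subspace of dimension at least $d-3\delta-4e>\delta$. For $\rho$ in this subspace,
\begin{align*}
\omega(p,v) & =-\omega(v,\sigma c)-\omega(v,\tau b)=\omega(c,\sigma v)+\omega(b,\tau v) \\
& =-\omega(c,\rho b)-\omega(b,\rho c)=-q(b,c) \cdot \rho=0.
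\end{align*}
Thus the kernel of $\omega(p,-)$ has dimension greater than $\delta$, and (P2) gives $p=0$.
\end{proof}

For $\sigma \in \calE$, set $\sigma^\bot:=\{\tau \in \calE : \{\sigma,\tau\}=0\}$.
By Claim \ref{anticlaim}, this subspace has codimension at most $e$ in $\calE$. Hence, for all $\sigma,\rho \in \calE$,
\begin{equation}\label{twoperp}
\dim (\sigma^\bot \cap \rho^\bot) \geq d-\delta-3e>d/2.
\end{equation}

\begin{claim}\label{nondegclaim}
For every non-zero linear form $\mu$ on $\calN$, the symmetric bilinear form $(a,b) \mapsto \mu(q(a,b))$ is non-degenerate.
\end{claim}

\begin{proof}
By (P3), this form equals $\pi_\lambda$ for some linear form $\lambda$ on $Y$. It is non-zero because the operators $q(a,a)=2q(a)$ span $\calN$. Let $R$ be its radical.

Choose a non-zero $\sigma \in \calE \cap \Sigma_\lambda$, and set $\calG:=\sigma^\bot \cap \Sigma_\lambda$. Then $\dim \calG \geq d-\delta-3e>d/2$.
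For $\tau \in \calG \setminus \{0\}$, identity \eqref{polaridentity} reads
$$\pi_\lambda(\sigma b,\tau c)=\beta_\lambda(c,\sigma\tau b)-\beta_\lambda(b,\sigma\tau c).$$
Hence $\pi_\lambda(\sigma b,\tau c)=-\pi_\lambda(\sigma c,\tau b)$. As $\sigma$ and $\tau$ are invertible, it follows that $\sigma b \in R$ if and only if $\tau b \in R$.

Taking $b$ with $\sigma b \not\in R$, we get $\calG b \cap R=\{0\}$, and so $\dim R<d/2$.
If $R$ were non-zero, then taking $b \neq 0$ with $\sigma b \in R$ would give $\calG b \subset R$, and so $\dim R>d/2$. Thus $R=\{0\}$.
\end{proof}

Statements (a) and (b) of Proposition \ref{nearprop} follow. Indeed, a non-degenerate form has no totally isotropic subspace of dimension greater than $d/2$, and its radical is zero.

\subsection{Constructing the field extension}

Combining statement (a) with \eqref{antiidentity} and (P3), we obtain:
\begin{equation}\label{spanbound}
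\dim \{\calF,\calF\} \geq e \quad \text{for every subspace $\calF \subset \calE$ with $\dim \calF>d/2$.}
\end{equation}

\begin{claim}\label{centralclaim}
The space $\calZ:=\{\calE,\calE\}$ has dimension $e$, and its elements commute with those of $\calE$.
\end{claim}

\begin{proof}
For $\sigma \in \calE$, let $\calZ_\sigma$ be the range of the linear map $\tau \in \calE \mapsto \{\sigma,\tau\}$.
The kernel of this map is $\sigma^\bot$, so $\dim \calZ_\sigma \leq e$. Call $\sigma$ \emph{regular} if $\dim \calZ_\sigma$ is as large as possible.
By Flanders's lemma, $\{\calE,\sigma^\bot\} \subset \calZ_\sigma$ whenever $\sigma$ is regular.

Let $\sigma$ be regular, let $\rho \in \calE$, and set $\calF:=\sigma^\bot \cap \rho^\bot$.
Then $\{\calF,\calF\} \subset \calZ_\sigma$. By \eqref{twoperp} and \eqref{spanbound}, these two spaces are equal and have dimension $e$.
Since $\rho$ anticommutes with the elements of $\calF$, it commutes with those of $\calZ_\sigma$.
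If $\rho$ is also regular, then by symmetry $\calZ_\rho=\{\calF,\calF\}=\calZ_\sigma$.
The regular elements form a non-empty Zariski-open subset of $\calE$, so they span $\calE$. Hence $\calZ=\calZ_\sigma$.
\end{proof}

\begin{claim}
The space $\calZ$ is a subfield of $\calL(T)$ that contains $\K \id$.
\end{claim}

\begin{proof}
Let $\ell \in \calZ \setminus \{0\}$. It commutes with $\calE$, so it is invertible by Lemma \ref{schurlemma}.
The subspace $\calF:=\{\sigma \in \calE : \ell\sigma u \in \calE u\}$ has dimension at least $2\dim \calE-d \geq d-2\delta-2e>d/2$.

Let $\sigma \in \calF$, and write $\ell\sigma u=\sigma'u$ with $\sigma' \in \calE$.
The operator $\ell\sigma-\sigma'$ is singular, and it anticommutes with every element of $\sigma^\bot \cap \sigma'^\bot$.
By \eqref{twoperp} and Lemma \ref{schurlemma}, it is zero. Thus $\ell \calF \subset \calE$.
By \eqref{spanbound} we have $\calZ=\{\calF,\calF\}$, and so $\ell \calZ=\{\ell\calF,\calF\} \subset \calZ$.

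Therefore $\calZ$ is stable under products, and its non-zero elements are invertible. Being non-zero and finite-dimensional, it contains $\id$ and the inverses of its non-zero elements.
It is commutative because it commutes with $\calE$ and lies in the algebra generated by $\calE$.
\end{proof}

We can now finish the proof of Proposition \ref{nearprop}. The space $T$ has dimension $d/e$ over the field $\calZ$, and the elements of $\calE$ are $\calZ$-linear.
As $\dim \calE-5e \geq d-\delta-6e>0$, we can choose, one after the other, six non-zero elements $\sigma_1,\dots,\sigma_6$ of $\calE$ that pairwise anticommute.
Their squares lie in $\calZ \setminus \{0\}$. So $T$ is a module over the Clifford algebra of the non-degenerate $\calZ$-form $\langle \sigma_1^2,\dots,\sigma_6^2\rangle$.
This algebra is central simple of degree $8$ over $\calZ$ \cite[Chapter 9, Theorem 2.10]{Scharlau}, and hence $8$ divides $d/e$. Since $d<16e$, we conclude that $d=8e$. \qed

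\subsection{The upper bounds in Theorem \ref{exacttheo}}

Assume that $7\mrk \calS>12n$. By Lemma \ref{finitelemma}, we may assume that we are in the situation of Section \ref{genericsection}.
(The minimal rank is finite by Theorem \ref{maintheo}, so the lemma preserves it. Moreover, a finite field has extensions of all degrees.)
The system given by Proposition \ref{reductionprop} satisfies $7(2d-\delta)>12(d+e)$, that is, $2d>12e+7\delta$.
By Proposition \ref{nearprop}, we have $d=8e$. Hence $\mrk \calS \leq 2d=16e$ and $n \geq 9e$, which proves statement (a) with $k=e$.

It follows that $\mrk \calS \leq \max\bigl(12n/7,16\lfloor n/9\rfloor\bigr)$ in all cases.
If $n \geq 207$, then $n=9p+j$ with $p \geq 23$ and $0 \leq j \leq 8$. So $12n \leq 108p+96<7(16p+1)$, which proves statement (b).

\section{The case of equality}\label{equalitysection}

Here we prove that (i) implies (ii) in Theorem \ref{equalitytheo}. The field $\K$ has characteristic not $2$, and it is infinite until Section \ref{completionsection}.

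\subsection{LDB systems of type $(8e,e,0)$}\label{localsection}

Consider an LDB system of type $(d,e,0)$ with $d=8e$. Proposition \ref{nearprop} applies to it.
For $a \neq 0$, the operator $B_a$ is surjective and $C_a$ is injective.
By Lemma \ref{dichotomylemma}, the kernel of $B_a$ does not depend on $a \neq 0$.
Neither does the range of $C_a$. Indeed, for non-zero $a,a' \in T$ there is $b \neq 0$ with $q(a,b)=q(a',b)=0$, and the identity $C_aB_b=-C_bB_a$ gives $\im C_a=\im C_b$; likewise $\im C_{a'}=\im C_b$.

Assume now that $\dim X=\dim Y=d$, so that $B_a$ and $C_a$ are invertible for all $a \neq 0$.
Fix $u \in T \setminus \{0\}$, and identify $X$ and $Y$ with $W$ so that $B_u=C_u=\id_W$. Set
$$\calJ:=\{(B_a,C_a) \mid a \in T\} \subset \calL(W)^2.$$

\begin{prop}\label{localprop}
The space $\calN$ is a subfield $\L$ of $\calL(W)$, of degree $e$ over $\K$.
All the operators $B_a$ and $C_a$ are $\L$-linear, and $\calJ$ is an $\L$-linear subspace of $\calL_\L(W)^2$.
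\end{prop}

\begin{proof}
We have $\id_W=q(u) \in \calN$ and $B_a+C_a=q(u,a) \in \calN$ for all $a \in T$.
The subspace $T_0:=\{b \in T : q(u,b)=0\}$ has dimension $7e$ by Proposition \ref{nearprop}(b).
For $b,v \in T_0$, we have $C_b=-B_b$ and $q(b,v)=-\{B_b,B_v\}$.

Let $b \in T_0$, and set $T':=\{v \in T_0 : q(b,v)=0\}$. Then $B_b$ commutes with $q(v,v')$ for all $v,v' \in T'$.
As $\dim T' \geq 6e$, these operators span $\calN$. So $\calN$ commutes with $B_b$ for all $b \in T_0$.
Since $\calN$ is spanned by anticommutators of such operators, its elements commute with one another.

Let $\ell \in \calN$ and $a \in T$. Choose $c \in T$ with $B_cx_0=\ell B_ax_0$, and set $P:=B_c-\ell B_a$ and $P':=C_c-\ell C_a$.
The vectors $v \in T_0$ such that $q(v,a)=q(v,c)=0$ form a space of dimension at least $5e>d/2$, and they satisfy
$$P'B_v+C_vP=q(c,v)-\ell\,q(a,v)=0.$$
As $P$ is singular, Lemma \ref{schurlemma} gives $P=P'=0$. Thus $(\ell B_a,\ell C_a) \in \calJ$.

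Taking $a=u$, we get $(\ell,\ell) \in \calJ$, so $\ell$ is zero or invertible. For $\ell' \in \calN$, we then get $(\ell'\ell,\ell'\ell) \in \calJ$, so $2\ell'\ell \in \calN$.
Hence $\calN$ is a field $\L$. Finally, the pairs $(\ell,\ell)$ with $\ell \in \L$ and $(B_b,-B_b)$ with $b \in T_0$ span a subspace of $\calJ$ of dimension $e+7e$.
They therefore span $\calJ$, and their components are $\L$-linear.
\end{proof}

The conclusions of Proposition \ref{localprop} persist if the identification of $Y$ with $W$ is multiplied by an element of $\L \setminus \{0\}$.
They imply that $B_aC_a=C_aB_a=q(a) \in \L$ for all $a$. Both $W$ and $\calJ$ have dimension $8$ over $\L$, so we may choose an $\L$-linear isomorphism $w \mapsto (w \star -,w \bullet -)$ from $W$ to $\calJ$.
This makes $W$ an $8$-dimensional LDB division algebra $\A$ over $\L$, and
\begin{equation}\label{twistedform}
\calT_\A=\left\{\begin{bmatrix} \lambda & B_a \\ C_a & \mu \end{bmatrix} \;\middle|\; a \in T,\ (\lambda,\mu) \in \L^2\right\}.
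\end{equation}

\subsection{From the system to the operator space}\label{globalsection}

Let $(\calS,g)$ be an LLD pair of dimension $n$ such that $\calS$ is reduced and $\mrk \calS=16n/9$, with $U$ and $V$ finite-dimensional.
We use the notation of Section \ref{genericsection}. For every $x \in \Omega_0$, equality holds throughout \eqref{maininequality}. So the system attached to $x$ satisfies
$$\delta=0, \qquad d=8e, \qquad n=9e \qquad \text{and} \qquad \calN=D(\calS).$$
For $a \in T_x \setminus \{0\}$, we have $\Ker a=\Ker B_a$ because $C_a$ is injective, and $\im a=W \oplus \im C_a$ because $B_a$ is surjective.
By Section \ref{localsection}, all the non-zero operators in $T_x$ thus have the same kernel and the same range, and their rank is $2d$.

Fix $x \in \Omega_0$ and set $f:=f_x$.

\begin{claim}
There exists $x' \in \Omega_0$ such that $T_x+T_{x'}=\calS$.
\end{claim}

\begin{proof}
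Take $a \in T_x \setminus \{0\}$. By Proposition \ref{nearprop}(b), there are $b_1,\dots,b_e \in T_x$ such that the operators $q(a,b_i)$ form a basis of $\calN$.
Choose $y,y_1,\dots,y_e \in U$ with $ax=-fy$ and $b_ix=-fy_i$. By \eqref{firstorder}, we have $f(t):=f_{x+ty}=f+ta+O(t^2)$.

For all but finitely many $t \in \K$, the vector $x+ty$ lies in $\Omega_0$. Then, there is a unique $h_i(t) \in T_{x+ty}$ such that $h_i(t)(x+ty)=-f(t)y_i$.
By Cramer's rule, $h_i(t)$ is a rational function of $t$ that is regular at $0$, and $h_i(0)=b_i$.
Write $A,B,C$ for the blocks $A_{f(t)},B_{f(t)},C_{f(t)}$. The inclusion $h_i(t)(\Ker f(t)) \subset \im f(t)$ reads
$$\begin{bmatrix} -CA^{-1} & \id \end{bmatrix} h_i(t) \begin{bmatrix} -A^{-1}B \\ \id \end{bmatrix}=0.$$
Since $A=\id+O(t)$, $B=tB_a+O(t^2)$ and $C=tC_a+O(t^2)$, this yields
$$D_{h_i(t)}=t\,q(a,b_i)+O(t^2).$$
So, for all but finitely many $t$, the operators $D_{h_i(t)}$ form a basis of $\calN=D(\calS)$. As $T_x$ is the kernel of $h \mapsto D_h$ on $\calS$, the vector $x':=x+ty$ is then suitable.
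\end{proof}

Set $f':=f_{x'}$ and $T_1:=T_x \cap T_{x'}$, so that $\dim T_1=7e>0$.
All the non-zero operators in $T_x \cup T_{x'}$ then have the same kernel and the same range. They span $\calS$, which is reduced, and so $\dim U=\dim V=2d$.
In particular, every non-zero operator in $\calS$ is invertible.

Since $T_x \neq T_{x'}$, the operator $f'-f \in \calS$ is non-zero, hence invertible. As $f$ and $f'$ have rank $d$, we get
$$U=\Ker f' \oplus \Ker f \quad \text{and} \quad V=\im f \oplus \im f'.$$
We use these decompositions to define the blocks. The only non-zero block of $f'$ is then $D_{f'}=D_{f'-f}$, which belongs to $\calN$.
We identify $X$ and $Y$ with $W$ as in Proposition \ref{localprop}, and we rescale the identification of $Y$ so that $D_{f'}=\id_W$. Thus,
$$f=\begin{bmatrix} \id_W & 0 \\ 0 & 0 \end{bmatrix}, \qquad f'=\begin{bmatrix} 0 & 0 \\ 0 & \id_W \end{bmatrix} \qquad \text{and} \qquad D(\calS)=\L.$$

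\begin{claim}
For all $h \in \calS$, one has $A_h \in \L$ and $(B_h,C_h) \in \calJ$.
\end{claim}

\begin{proof}
We have $T_{x'}=\{h \in \calS : A_h=0\}$. The quadratic map of the system attached to $x'$ is $h \mapsto B_hC_h$, and its values span the $e$-dimensional space $A(\calS):=\{A_h \mid h \in \calS\}$.
For $v \in T_1$ we have $B_vC_v=q(v)$, and these operators span $\L$ by Proposition \ref{nearprop}(a). Hence $A(\calS)=\L$.

Since $\calS=T_x+T_{x'}$, it remains to prove that $(B_h,C_h) \in \calJ$ for $h \in T_{x'}$.
Fix $w \in W \setminus \{0\}$. The map $a \in T_x \mapsto C_aw \in W$ is injective, hence bijective, so there is $a \in T_x$ with $C_aw=C_hw$.
Set $P:=C_h-C_a$ and $P':=B_h-B_a$. The map $h' \mapsto B_{h'}C_{h'}$ has values in $\L$ both on $T_{x'}$ and on $T_x$. Polarizing it, we find that
$$P'C_v+B_vP=(B_hC_v+B_vC_h)-(B_aC_v+B_vC_a) \in \L \qquad \text{for all $v \in T_1$.}$$
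This linear function of $v$ therefore vanishes on a subspace of dimension at least $6e>d/2$. As $P$ is singular, Lemma \ref{schurlemma} gives $P=P'=0$.
\end{proof}

By \eqref{twistedform}, we conclude that $\calS \subset \calT_\A$.
By \cite[Theorem 1.1]{LDB}, the $8$-dimensional LDB division algebra $\A$ is isotopic to an octonion division algebra $\Oc$ over $\L$.
Isotopic LDB division algebras have equivalent twisted operator spaces (see \cite{LLD1} and \cite[Section 1.3]{LDB}). Hence condition (ii) of Theorem \ref{equalitytheo} holds with $k=e$.

\subsection{Completing the proof}\label{completionsection}

Assume condition (i) of Theorem \ref{equalitytheo}, with no further assumption on $\K$, $U$ or $V$.
By Lemma \ref{finitelemma}(a), for every large enough finite-dimensional subspace $U_0 \subset U$, restriction gives a reduced non-reflexive subspace of $\calL(U_0,\calS U_0)$
with dimension $n$ and minimal rank $16n/9$.

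If $\K$ is infinite, then Section \ref{globalsection} shows that $\dim U_0=16n/9$ for all such $U_0$. So $U$ and $V$ are finite-dimensional, and Section \ref{globalsection} applies to $\calS$ itself.

If $\K$ were finite, then Lemma \ref{finitelemma}(b) and Section \ref{globalsection} would yield an anisotropic $8$-dimensional quadratic form over a finite extension of $\K(t)$.
This is impossible: such a field is $C_2$ \cite{Lang}, so its quadratic forms in more than four variables are isotropic.

\section{Optimality of the bounds}\label{examplessection}

The examples rest on a version, with restriction of scalars, of \cite[Proposition 5.6]{LLD1}.

\begin{lemma}\label{examplelemma}
Let $\L$ be an extension of $\K$ of degree $k$, and $\A$ be an LDB division algebra of dimension $r$ over $\L$.
Let $\calS$ be a $\K$-linear subspace of $\calT_\A$ of dimension $(r+1)k$ whose non-zero elements are invertible.
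Then, as an operator space over $\K$, the space $\calS$ is non-reflexive and has minimal rank $2rk$.
\end{lemma}

\begin{proof}
The statement on the rank is clear. Let $v \in \A^2 \setminus \{0\}$. The space $\calT_\A$ is LLD and has dimension $r+2$ over $\L$. Hence
$$\dim_\K \calT_\A v \leq (r+1)k=\dim_\K \calS v,$$
and so $\calT_\A v=\calS v$. Since $\calS \neq \calT_\A$, the space $\calS$ is not reflexive.
\end{proof}

With $r=8$, this shows that (ii) implies (i) in Theorem \ref{equalitytheo}.

\subsection{Fields of characteristic not $2$}

We prove Theorem \ref{exacttheo}(c). Write $n=9k+j$ with $k \geq 1$ and $0 \leq j \leq 8$.
We first find an extension $\L$ of $\K$ of degree $k$, an octonion algebra $\Oc$ over $\L$ with norm $N$, and a scalar $c \in \L$ such that $N \bot \langle c\rangle$ is anisotropic.
\begin{itemize}
\item If $\K=\Q$, take $\L=\Q(2^{1/k}) \subset \R$, take for $N$ the sum of eight squares, and take $c=1$.
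\item If $\K=\F(t_1,t_2,t_3,t_4)$, take $\L=\F(s,t_2,t_3,t_4)$ with $s^k=t_1$, take $N=\langle 1,s\rangle \otimes \langle 1,t_2\rangle \otimes \langle 1,t_3\rangle$, and take $c=t_4$.
The form is anisotropic because its nine coefficients are monomials that are distinct modulo squares, so leading terms cannot cancel.
\end{itemize}
The space $\calS_0:=\{\Gamma(a,\lambda,-c\lambda) \mid a \in \Oc,\ \lambda \in \L\}$ satisfies the assumptions of Lemma \ref{examplelemma}.
Over $\K$, it is non-reflexive, with dimension $9k$ and minimal rank $16k$.

Let $\calS_1$ be the $j$-dimensional space of all maps $z \mapsto (\alpha_1z,\dots,\alpha_jz)$ from $\K^{16k}$ to $(\K^{16k})^j$.
The block-diagonal operators $h_0 \oplus h_1$, with $h_0 \in \calS_0$ and $h_1 \in \calS_1$, form a space with dimension $n$ and minimal rank $16k$.
This space is non-reflexive: if $g$ witnesses the non-reflexivity of $\calS_0$, then $g \oplus 0$ does so for it.

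\subsection{Fields of characteristic $2$}

Let $\K=\F_2(t_1,\dots,t_s)$ with $s \geq 3$, and let $\A=\K(\sqrt{t_1},\dots,\sqrt{t_s})$.
With both laws equal to its multiplication, $\A$ is an LDB division algebra of dimension $2^s$ over $\K$; it is of hyper-radicial type in the sense of \cite{LDB}.
For $I \subset \{1,\dots,s\}$, set $t_I:=\prod_{i \in I}t_i$, and write the elements of $\A$ as $a=\sum_I a_I\sqrt{t_I}$.
Let $\calS$ be the hyperplane of $\calT_\A$ defined by $a_\emptyset=\lambda+\mu$. On it,
$$N(a)-\lambda\mu=(\lambda^2+\lambda\mu+\mu^2)+\sum_{I \neq \emptyset} t_I\,a_I^2.$$
If $\lambda$ and $\mu$ are polynomials and are not both zero, then $\lambda^2+\lambda\mu+\mu^2$ is non-zero and its leading monomial is a square.
Comparing leading monomials, we see that the above form is anisotropic.
By Lemma \ref{examplelemma}, the space $\calS$ is non-reflexive, with dimension $\kappa+1$ and minimal rank $2\kappa$, where $\kappa=2^s$.
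This completes the proof of Theorem \ref{char2theo}.

\begin{thebibliography}{99}

\bibitem{Atkinson}
M.~D. Atkinson, \emph{Primitive spaces of matrices of bounded rank II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983), 306--315.

\bibitem{BS}
M. Bre\v sar, P. \v Semrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1257--1275.

\bibitem{Ding}
L. Ding, \emph{On a pattern of reflexive operator spaces}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3101--3108.

\bibitem{Flanders}
H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Landsberg}
J.~M. Landsberg, \emph{On degenerate secant and tangential varieties and local differential geometry}, Duke Math. J. \textbf{85} (1996), 605--634.

\bibitem{Lang}
S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55} (1952), 373--390.

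\bibitem{Larson}
D.~R. Larson, \emph{Reflexivity, algebraic reflexivity and linear interpolation}, Amer. J. Math. \textbf{110} (1988), 283--299.

\bibitem{LiPan}
J. Li, Z. Pan, \emph{Reflexivity and hyperreflexivity of operator spaces}, J. Math. Anal. Appl. \textbf{279} (2003), 210--215.

\bibitem{MSLAA}
R. Meshulam, P. \v Semrl, \emph{Locally linearly dependent operators and reflexivity of operator spaces}, Linear Algebra Appl. \textbf{383} (2004), 143--150.

\bibitem{MSPAMS}
R. Meshulam, P. \v Semrl, \emph{Minimal rank and reflexivity of operator spaces}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1839--1842.

\bibitem{Scharlau}
W. Scharlau, \emph{Quadratic and Hermitian Forms}, Grundlehren Math. Wiss. \textbf{270}, Springer, 1985.

\bibitem{LLD1}
C. de Seguins Pazzis, \emph{Local linear dependence seen through duality I}, arXiv:1306.1845.

\bibitem{LDB}
C. de Seguins Pazzis, \emph{LDB division algebras}, arXiv:1312.7800.

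\bibitem{finite}
C. de Seguins Pazzis, \emph{On the minimal rank in non-reflexive operator spaces over finite fields}, arXiv:1406.3367.

\end{thebibliography}

\end{document}
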